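\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts, amssymb, amsmath, amsthm, cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bdelta}{{\boldsymbol\delta}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ct}{ct}

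\title{A short proof of the asymptotics\\ of parabolic Green's functions on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gurevich's asymptotic expansions of Green's
functions for spatially discrete parabolic equations of any even order in any
dimension. We regard the grid step as a complex variable. Cauchy's inequality
then bounds the Fourier transform of the remainder at all frequencies, and one
integration finishes the proof. The resulting estimate is uniform on the
lattice, holds for all positive times and grid steps, and depends explicitly
on the order of the expansion. We also recover the expansion of the
time-integrated Green function, including the formula for its
time-independent term.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behavior of heat kernels on the lattice
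$\bbR_\ep^d:=\ep\bbZ^d$ when the time $t$ is large or the grid step $\ep$ is
small. Such kernels describe semi-discrete numerical schemes and
continuous-time random walks.

Let $\bA_\ep$ be an elliptic difference operator that approximates, with order
$M$, a strongly elliptic differential operator $\cA(\cD)$ of order $\ell$. Both
operators have constant complex coefficients; the precise assumptions are
listed in Section~\ref{secSetting}. The {\it first} and the {\it second
discrete Green functions} solve the problems
\begin{align}
\partial_t\bu^\ep+\bA_\ep\bu^\ep&=0, & \bu^\ep|_{t=0}&=\bdelta^\ep,
\label{eqProblemU}\\
\partial_t\bv^\ep+\bA_\ep\bv^\ep&=\bdelta^\ep, & \bv^\ep|_{t=0}&=0,
\label{eqProblemV}
\end{align}
respectively. Here $\bdelta^\ep$ equals $\ep^{-d}$ at the origin and vanishes
at all other points of $\bbR_\ep^d$.

The main theorem of Gurevich~\cite[Theorem~3.1]{Gur} states that
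\begin{equation}\label{eqIntro}
\frac{\partial^J\bu^\ep(x,t)}{\partial t^J}
=\sum_{k=0}^K\frac{\ep^k}{t^{(k+d)/\ell+J}}\,
H_{Jk}\left(\frac{x}{t^{1/\ell}}\right)
+O\left(\frac{\ep^{K+1}}{t^{(K+d+1)/\ell+J}}\right)
\end{equation}
uniformly in $\ep>0$, $x\in\bbR_\ep^d$, and $t\ge t_0\ep^\ell$. The profiles
$H_{Jk}$ are linear combinations of derivatives of the continuous heat kernel.
The proof in~\cite{Gur} cuts the Fourier integral at a time-dependent
frequency. Below the cut, it expands in turn the symbol, its exponential, its
$J$th power, and the product of the last two, each with its own remainder. The
integral above the cut and the tails of the main terms are then estimated
separately.

Formula~\eqref{eqIntro} is an analogue of the Edgeworth expansion in the local
limit theorem, see~\cite{Cramer,Petrov,BR}. From that theory we take the
definition of the correction terms by a generating function in an auxiliary
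variable. Majorant series and Cauchy estimates are classical tools there, too.
Expansions of solutions of difference schemes in powers of the grid step
underlie Richardson extrapolation, see, e.g.,~\cite{GK}. In discrete time,
expansions of any order for convolution powers of complex-valued functions were
obtained in~\cite{Coeuret,CF} for $d=1$ and in~\cite{ARV} for all $d$. These
three papers also prove Gaussian-type decay of the remainder in $x$, which is
claimed neither in~\cite{Gur} nor here. The closest argument to ours that we
know is that of Coulombel and Faye~\cite[Section~3.2]{CF}. They localize the
Fourier integral, apply Taylor's formula in an auxiliary complex variable, and
control the derivative in its remainder by the Fa\`a di Bruno formula.

In Section~\ref{secFirst} (Theorem~\ref{thFirst}), we prove~\eqref{eqIntro}
with one expansion and one integral. The only analytic input is a bound on the
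modulus of the Fourier integrand, regarded as a function of the grid step. By
Cauchy's inequality, this bound controls the Taylor remainder inside a disc.
Outside the disc, the required estimate is so weak that each term of the
remainder satisfies it separately. This observation (Lemma~\ref{lCauchy})
replaces the localization, the tail estimates, and all manipulations with
composed expansions. It also gives more than~\eqref{eqIntro}: the restriction
$t\ge t_0\ep^\ell$ disappears, the constant is explicit in $J$ and $K$, and a
suitable choice of $K$ makes the error exponentially small
(Corollary~\ref{corExp}).

Sections~\ref{secSecond} and~\ref{secOmega} contain the two remaining general
results of~\cite{Gur}, namely Theorems~5.1 and~5.2 there, which concern
$\bv^\ep(x,t)$. We keep the plan of~\cite{Gur}: we first
integrate~\eqref{eqIntro} in time (Theorem~\ref{thSecond}) and then identify the
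constant of integration $\Omega(x)$ by letting $t\to\infty$
(Theorems~\ref{thOmega1} and~\ref{thOmega2}). In the harder case $\ell\ge d$,
Lemma~\ref{lCauchy} replaces the three separate asymptotic computations
of~\cite[Section~5.2]{Gur}. For the behavior of $\Omega(x)$ as $|x|\to\infty$ in
the case of the two-dimensional Laplacian, see~\cite{Gur2D}. Our proofs use no
results from the works cited above.

We end the introduction with notation. We write $R_\lambda:=[-\lambda,\lambda]^d$,
and $B_1$ and $\bbS$ stand for the unit ball and the unit sphere in $\bbR^d$.
The surface measure on $\bbS$ is $d\omega$ (the counting measure if $d=1$). For
$\omega\in\bbS$, we put $r_\pi(\omega):=\max\{r>0: r\omega\in R_\pi\}$. The
scalar product of $x$ and $\xi$ is written as $x\xi$, and $\cD:=-i\nabla$. Empty
sums are zero.

\section{Continuous and discrete Green functions}\label{secSetting}

This section fixes the assumptions, which are those of~\cite{Gur}, and converts
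them into two inequalities for the symbol.

\subsection{Continuous Green function}

Let $d\in\bbN$, let $\ell\in\bbN$ be even, and let $\cA(\xi)$, $\xi\in\bbR^d$, be
a homogeneous polynomial of degree $\ell$ with complex coefficients. We require
strong ellipticity.

\begin{condition}\label{condCont}
$\Re\cA(\xi)>0$ for $\xi\in\bbR^d\setminus\{0\}$.
\end{condition}

Then $e^{-\cA(\xi)}$ is a Schwartz function, and so is
\begin{equation}\label{eqH}
H(y):=\frac1{(2\pi)^d}\int_{\bbR^d}e^{-\cA(\xi)}e^{iy\xi}\,d\xi.
\end{equation}
The Green function of $\partial_t+\cA(\cD)$ is $t^{-d/\ell}H(y/t^{1/\ell})$.

\subsection{Discrete Green function}

Given numbers $a_n\in\bbC$, $n\in\bbZ^d$, only finitely many of which are
nonzero, we define a difference operator and its {\it symbol} by
$$
\bA_\ep u(y):=\ep^{-\ell}\sum_n a_nu(y+\ep n),\qquad
A(\theta):=\sum_n a_ne^{in\theta}.
$$
The operators in~\cite{Gur} take this form once the products of forward and
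backward differences are multiplied out. The next two conditions, as well as
Condition~\ref{condCont}, are in force in the whole paper.

\begin{condition}\label{condApprox}
For some $M\in\bbN$ and every $u\in C^\infty(\bbR^d)$ that is bounded along with
all its derivatives, $\sup_y|\bA_\ep u(y)-\cA(\cD)u(y)|\le C(u)\ep^M$ for all
$\ep>0$.
\end{condition}

\begin{condition}\label{condDisc}
$\Re A(\theta)>0$ for $\theta\in R_\pi\setminus\{0\}$.
\end{condition}

For a complex ``grid step'' $z\ne0$, we set
$$
A_z(\xi):=z^{-\ell}A(z\xi),
$$
so that $\bA_\ep e^{iy\xi}=A_\ep(\xi)e^{iy\xi}$. The operator $\bA_\ep$ is
bounded on square-summable grid functions. In this class,
problems~\eqref{eqProblemU} and~\eqref{eqProblemV} have the unique solutions
\begin{align}
\bu^\ep(x,t)&=\frac1{(2\pi)^d}\int_{R_{\pi/\ep}}e^{-tA_\ep(\eta)}e^{ix\eta}\,d\eta,
\label{eqU}\\
\bv^\ep(x,t)&=\int_0^t\bu^\ep(x,\tau)\,d\tau
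=\frac1{(2\pi)^d}\int_{R_{\pi/\ep}}
\frac{1-e^{-tA_\ep(\eta)}}{A_\ep(\eta)}\,e^{ix\eta}\,d\eta,
\label{eqV}
\end{align}
as one checks by substitution.

Let $\cA_j$ be the homogeneous part of degree $j$ of the Taylor series of the
entire function~$A$.

\begin{lemma}\label{lSymbol}
The function $A_z(\xi)$ extends to an entire function of $(z,\xi)$, and
\begin{equation}\label{eqSeries}
A_z(\xi)=\cA(\xi)+\sum_{k=M}^\infty z^k\cA_{k+\ell}(\xi).
\end{equation}
Moreover, there are $c,C>0$ and $\sigma\in(0,1]$ such that
\begin{equation}\label{eqBounds}
\Re A_z(\xi)\ge c|\xi|^\ell,\qquad |A_z(\xi)|\le C|\xi|^\ell
\end{equation}
for $\xi\in\bbR^d\setminus\{0\}$ in each of the following cases:
$$
{\rm(a)}\ \ z\in\bbC,\ |z|\,|\xi|\le2\sigma;\qquad\qquad
{\rm(b)}\ \ z\ge0,\ z\xi\in R_\pi.
$$
\end{lemma}

\begin{proof}
Condition~\ref{condApprox} with $u(y)=e^{iy\xi}$ gives
$\sum_{j\ge0}\ep^{j-\ell}\cA_j(\xi)=\cA(\xi)+O(\ep^M)$ for each $\xi\in\bbR^d$.
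Comparing the powers of $\ep$, we get the first assertion.

Since $A_z(s\xi)=s^\ell A_{sz}(\xi)$, it is enough to prove~\eqref{eqBounds} for
$|\xi|=1$. The pairs $(z,\xi)$ satisfying (a) or (b) then form a compact set, so
we only need $\Re A_z(\xi)>0$ on it. For $z=0$, this is
Condition~\ref{condCont}. By uniform continuity, it persists in case (a) if
$\sigma$ is small. In case (b) with $z>0$, it is Condition~\ref{condDisc}.
\end{proof}

\section{Asymptotics of the first Green function $\bu^\ep(x,t)$}\label{secFirst}

\subsection{Statement of the result}

For an integer $J\ge0$, we define $\cR_{Jk}(\xi)$ by the Taylor series
\begin{equation}\label{eqR}
(-A_z(\xi))^Je^{-A_z(\xi)}=\sum_{k=0}^\infty z^k\,\cR_{Jk}(\xi)e^{-\cA(\xi)}.
\end{equation}
By~\eqref{eqSeries}, the difference $A_z-\cA$ is a power series in $z$ that has
polynomial coefficients and is divisible by $z^M$. Hence all $\cR_{Jk}$ are
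polynomials, $\cR_{J0}=(-\cA)^J$, and $\cR_{Jk}=0$ for $0<k<M$. We set
\begin{equation}\label{eqHJk}
H_{Jk}(y):=\cR_{Jk}(\cD)H(y)
=\frac1{(2\pi)^d}\int_{\bbR^d}\cR_{Jk}(\xi)e^{-\cA(\xi)}e^{iy\xi}\,d\xi.
\end{equation}
Thus each $H_{Jk}$ is a finite linear combination of derivatives of $H$, with
$$
H_{J0}=(-\cA(\cD))^JH,\qquad H_{Jk}=0\quad\text{for } k=1,\dots,M-1.
$$

\begin{theorem}\label{thFirst}
Let $J,K\ge0$ be integers. For all $\ep>0$, $x\in\bbR_\ep^d$, and $t>0$,
\begin{equation}\label{eqFirst}
\frac{\partial^J\bu^\ep(x,t)}{\partial t^J}
=\sum_{k=0}^K\frac{\ep^k}{t^{(k+d)/\ell+J}}\,
H_{Jk}\left(\frac{x}{t^{1/\ell}}\right)+\br_\bu^\ep(J,K;x,t),
\end{equation}
where
\begin{equation}\label{eqFirstRem}
|\br_\bu^\ep(J,K;x,t)|\le\frac{\ep^{K+1}R_\bu(J,K)}{t^{(K+d+1)/\ell+J}}
\end{equation}
and, with the constants of Lemma~$\ref{lSymbol}$,
$$
R_\bu(J,K):=\frac{3C^J}{(2\pi)^d\sigma^{K+1}}
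\int_{\bbR^d}|\xi|^{K+1+J\ell}e^{-c|\xi|^\ell}\,d\xi.
$$
\end{theorem}

\begin{remark}
Theorem~3.1 in~\cite{Gur} is the case $K\ge M$, $t\ge t_0\ep^\ell$. Taking
$J=0$ and $K=M-1$, we see that $\bu^\ep$ differs from the continuous Green
function by at most $R_\bu(0,M-1)\,\ep^Mt^{-(M+d)/\ell}$. This contains
Corollaries~3.1 and~3.2 in~\cite{Gur}.
\end{remark}

\subsection{Proof of Theorem~$\ref{thFirst}$}

We use the following form of Cauchy's inequality. Note that it places no upper
bound on $h$.

\begin{lemma}\label{lCauchy}
Let $f(z)=\sum_kf_kz^k$ be holomorphic near the disc $|z|\le2\lambda$,
$\lambda>0$, and let $|f|\le w$ in this disc. Let $h>0$, and let $b\in\bbC$
satisfy $|b|\le w$. If $h\le\lambda$, assume in addition that $b=f(h)$. Then,
for every integer $K\ge0$,
$$
\Big|b-\sum_{k=0}^Kf_kh^k\Big|\le3w\,(h/\lambda)^{K+1}.
$$
\end{lemma}

\begin{proof}
Put $q:=h/\lambda$. By Cauchy's inequality, $|f_k|h^k\le w\,2^{-k}q^k$. If
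$q\le1$, the left-hand side is at most $w\sum_{k>K}2^{-k}q^k\le wq^{K+1}$. If
$q>1$, it is at most $w+w\sum_{k\le K}2^{-k}q^k\le3wq^{K+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thFirst}$]
Put $h:=\ep/t^{1/\ell}$ and $y:=x/t^{1/\ell}$. Denote the
function~\eqref{eqR} by $f(z,\xi)=\sum_kf_k(\xi)z^k$. Let $b(\xi):=f(h,\xi)$ if
$h\xi\in R_\pi$ and $b(\xi):=0$ otherwise. We differentiate~\eqref{eqU} $J$
times in $t$ and then substitute $\eta=\xi/t^{1/\ell}$, which turns
$tA_\ep(\eta)$ into $A_h(\xi)$. Together with~\eqref{eqHJk}, this gives
\begin{equation}\label{eqIdentity}
t^{d/\ell+J}\,\br_\bu^\ep(J,K;x,t)=\frac1{(2\pi)^d}\int_{\bbR^d}
\Big(b(\xi)-\sum_{k=0}^Kf_k(\xi)h^k\Big)e^{iy\xi}\,d\xi.
\end{equation}
For each $\xi\ne0$, Lemma~\ref{lCauchy} applies with $\lambda=\sigma/|\xi|$ and
$w=C^J|\xi|^{J\ell}e^{-c|\xi|^\ell}$. Indeed, $|f(z,\xi)|\le w$ in the disc by
case (a) of Lemma~\ref{lSymbol}, and $|b(\xi)|\le w$ by case (b). If
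$h\le\lambda$, then $|h\xi|\le1$ and hence $b(\xi)=f(h,\xi)$. So the modulus of
the integrand in~\eqref{eqIdentity} is at most
\begin{equation}\label{eqPointwise}
3\,(h|\xi|/\sigma)^{K+1}\,C^J|\xi|^{J\ell}e^{-c|\xi|^\ell}.
\end{equation}
Integrating this over $\bbR^d$, we obtain~\eqref{eqFirstRem}.
\end{proof}

Since the constants in~\eqref{eqPointwise} are the same for all $K$, we may let
$K$ depend on $t/\ep^\ell$. The next statement is not needed later.

\begin{corollary}\label{corExp}
If $n:=\lfloor c\sigma^\ell t/(2\ep^\ell)\rfloor\ge1$, then
$|\br_\bu^\ep(J,n\ell-1;x,t)|\le C_J\,t^{-d/\ell-J}e^{-n}$, where $C_J$ is
independent of $\ep$, $x$, and $t$.
\end{corollary}

\begin{proof}
With $s:=c|\xi|^\ell/2$, we have $(h|\xi|/\sigma)^{n\ell}\le(s/n)^n\le e^{s-n}$.
Insert this into~\eqref{eqPointwise} and integrate.
\end{proof}

\section{Asymptotics of the second Green function $\bv^\ep(x,t)$}\label{secSecond}

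From now on, we abbreviate
$$
m:=\ell-d,\qquad H_k:=H_{0k}.
$$
For $k\ge0$ and $y=r\omega$ with $r>0$ and $\omega\in\bbS$, the profiles
of~\cite{Gur} are
\begin{equation}\label{eqF}
F_k(y):=\ell r^{m-k}\int_r^{\rho_k}\rho^{k-m-1}H_k(\rho\omega)\,d\rho,\qquad
\rho_k:=\begin{cases}\infty&\text{if } k\le m,\\ 0&\text{if } k>m.\end{cases}
\end{equation}
For $k\ne m$, we also put $F_k(0):=\ell H_k(0)/(m-k)$. Observe that $F_k=0$ for
$0<k<M$.

\begin{theorem}\label{thSecond}
There is a function $\Omega$ on $\bbZ^d$ with the following property. For every
integer $K\ge\max(0,m)$ and all $\ep>0$, $x\in\bbR_\ep^d$, and $t>0$,
\begin{equation}\label{eqSecond}
\bv^\ep(x,t)=\ep^m\,\Omega\left(\frac x\ep\right)
+\sum_{k=0}^K\frac{\ep^k}{t^{(k+d)/\ell-1}}\,F_k\left(\frac{x}{t^{1/\ell}}\right)
+\br_\bv^\ep(K;x,t),
\end{equation}
where
\begin{equation}\label{eqSecondRem}
|\br_\bv^\ep(K;x,t)|\le\frac{\ell R_\bu(0,K)}{K+1-m}\cdot
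\frac{\ep^{K+1}}{t^{(K+d+1)/\ell-1}}.
\end{equation}
If $m\ge0$ and $x=0$, the summand with $k=m$ in~\eqref{eqSecond} is to be
replaced by $\ep^mH_m(0)\ln(t/\ep^\ell)$.
\end{theorem}

\begin{proof}
By~\eqref{eqV}, $\bv^\ep(x,t)=\ep^m\bv^1(x/\ep,t/\ep^\ell)$. The explicit terms
in~\eqref{eqSecond} and the bound in~\eqref{eqSecondRem} scale in the same way,
so we take $\ep=1$. Let $v_k(x,t)$ be the $k$th summand in~\eqref{eqSecond}. For
$x=r\omega\ne0$,
\begin{equation}\label{eqvk}
v_k(x,t)=\ell r^{m-k}\int_{r/t^{1/\ell}}^{\rho_k}\rho^{k-m-1}H_k(\rho\omega)\,d\rho.
\end{equation}
This formula for $x\ne0$ and the definition for $x=0$ show that
$\partial_tv_k=t^{-(k+d)/\ell}H_k(x/t^{1/\ell})$, and that $v_k\to0$ as
$t\to\infty$ if $k>m$. Therefore,
$$
\partial_t\Big(\bv^1-\sum_{k=0}^Kv_k\Big)=\br_\bu^1(0,K;x,t).
$$
As $K\ge m$, the right-hand side is integrable at $t=\infty$
by~\eqref{eqFirstRem}. Hence the limit
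\begin{equation}\label{eqOmegaLimit}
\Omega(x):=\lim_{t\to\infty}\Big(\bv^1(x,t)-\sum_{k=0}^Kv_k(x,t)\Big)
\end{equation}
exists. It is independent of $K$, because the terms with $k>m$ tend to zero.
Thus~\eqref{eqSecond} holds with
$\br_\bv^1(K;x,t)=-\int_t^\infty\br_\bu^1(0,K;x,\tau)\,d\tau$,
and~\eqref{eqSecondRem} follows from~\eqref{eqFirstRem}.
\end{proof}

\section{The time-independent term $\Omega(x)$}\label{secOmega}

It remains to show that $\Omega(x)$ is given by the formulas found
in~\cite{Gur}. In this section, $\ep=1$ and $x\in\bbZ^d$ is fixed. Constants may
depend on $x$, since uniformity has already been established in
Theorem~\ref{thSecond}.

\subsection{Case $\ell-d\le-1$}

\begin{theorem}\label{thOmega1}
If $m\le-1$, then
$$
\Omega(x)=\frac1{(2\pi)^d}\int_{R_\pi}\frac{e^{ix\theta}}{A(\theta)}\,d\theta.
$$
\end{theorem}

\begin{proof}
All $v_k$ in~\eqref{eqOmegaLimit} tend to zero. By case (b) of
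Lemma~\ref{lSymbol}, the last integrand in~\eqref{eqV} is dominated by
$2c^{-1}|\eta|^{-\ell}$, which is integrable over $R_\pi$ because $\ell<d$. So we
may let $t\to\infty$ under the integral sign.
\end{proof}

Theorems~\ref{thSecond} and~\ref{thOmega1} together contain Theorem~5.1
in~\cite{Gur}.

\subsection{Case $\ell-d\ge0$}

For $\xi\ne0$, we define $Q_k(\xi)$ and $T_k(\xi)$, which also depend on $x$, by
the Taylor series at $z=0$
\begin{equation}\label{eqQT}
\frac{e^{izx\xi}}{A_z(\xi)}=\sum_{k=0}^\infty z^kQ_k(\xi),\qquad
\frac{e^{izx\xi}e^{-A_z(\xi)}}{A_z(\xi)}=\sum_{k=0}^\infty z^kT_k(\xi).
\end{equation}
The function $Q_k$ is smooth for $\xi\ne0$ and homogeneous of degree $k-\ell$,
because $A_z(s\xi)=s^\ell A_{sz}(\xi)$. By~\eqref{eqR},
\begin{equation}\label{eqT}
T_k=e^{-\cA}\sum_{j=0}^kQ_j\,\cR_{0,k-j},
\end{equation}
so $T_k$ decays at infinity faster than any power. The difference $Q_k-T_k$ is
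bounded near $\xi=0$, being a Taylor coefficient of the function
$e^{izx\xi}(1-e^{-A_z(\xi)})/A_z(\xi)$, which is entire in $(z,\xi)$. We set
$\hat Q(\theta):=e^{ix\theta}/A(\theta)-\sum_{k=0}^mQ_k(\theta)$ and
\begin{equation}\label{eqS}
\begin{aligned}
(2\pi)^dS(x):={}&\int_{R_\pi}\hat Q\,d\theta+\int_{B_1}(Q_m-T_m)\,d\xi
-\int_{\bbR^d\setminus B_1}T_m\,d\xi\\
&+\int_\bbS\Big(Q_m(\omega)\ln r_\pi(\omega)
-\sum_{k=0}^{m-1}\frac{Q_k(\omega)\,r_\pi(\omega)^{k-m}}{m-k}\Big)d\omega.
\end{aligned}
\end{equation}
The integrability of $\hat Q$ is checked in the proof below.

Next, for $x=r\omega\ne0$ and $0\le k\le m$, we write Taylor's formula
\begin{equation}\label{eqTaylorH}
H_k(\rho\omega)=\sum_{j=0}^{m-k}\gamma_{kj}\rho^j+\hat H_k(\rho),\qquad
\hat H_k(\rho)=O(\rho^{m-k+1})\quad\text{as }\rho\to0,
\end{equation}
where $\gamma_{kj}$ and $\hat H_k$ depend on $\omega$, and set
\begin{equation}\label{eqVk}
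\begin{aligned}
V_k(x):=\ell r^{m-k}\Big(&\int_0^1\rho^{k-m-1}\hat H_k(\rho)\,d\rho
+\int_1^\infty\rho^{k-m-1}H_k(\rho\omega)\,d\rho\\
&-\sum_{j=0}^{m-k-1}\frac{\gamma_{kj}}{m-k-j}-\gamma_{k,m-k}\ln r\Big).
\end{aligned}
\end{equation}

\begin{theorem}\label{thOmega2}
If $m\ge0$, then $\Omega(0)=S(0)$ and
$$
\Omega(x)=S(x)-\sum_{k=0}^mV_k(x),\qquad x\in\bbZ^d\setminus\{0\}.
$$
\end{theorem}

\begin{proof}
Put $h:=t^{-1/\ell}$. Suppose that a function $g$ has the form
$$
g=\sum_{j=1}^m\beta_jh^{-j}+\beta_0\ln h+\beta+o(1)\quad\text{as } h\to0.
$$
Its {\it constant term} $\ct g:=\beta$ (Hadamard's finite part) is then uniquely
determined and linear in $g$. By~\eqref{eqOmegaLimit} with $K=m$, we have
$\Omega(x)=\ct\bv^1-\sum_{k=0}^m\ct v_k$, provided that these constant terms
exist. We now compute them.

{\bf Step 1.} Let $0\le k\le m$. If $x=0$, then $v_k$ is a multiple of $h^{k-m}$
for $k<m$ and of $\ln h$ for $k=m$, so $\ct v_k=0$. If $x\ne0$, we
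insert~\eqref{eqTaylorH} into the part of the integral~\eqref{eqvk} taken over
$(rh,1)$. The constant term of $\int_{rh}^1\rho^{j+k-m-1}\,d\rho$ is $-1/(m-k-j)$
for $j<m-k$ and $-\ln r$ for $j=m-k$. Hence $\ct v_k=V_k(x)$.

{\bf Step 2.} We show that $\ct\bv^1=S(x)$. The substitution $\eta=h\xi$
in~\eqref{eqV} gives
$$
(2\pi)^d\bv^1(x,t)=h^{-m}\int_{R_{\pi/h}}\big(g_0(h,\xi)-g_1(h,\xi)\big)\,d\xi,
\qquad g_\tau(z,\xi):=\frac{e^{izx\xi}e^{-\tau A_z(\xi)}}{A_z(\xi)}.
$$
Here $g_0$ and $g_1$ are the two functions in~\eqref{eqQT}. For
$\xi\in R_{\pi/h}\setminus\{0\}$ and $\tau\in\{0,1\}$, Lemma~\ref{lSymbol} allows
us to apply Lemma~\ref{lCauchy} to $g_\tau(\cdot,\xi)$ with
$$
K=m,\qquad \lambda=\sigma/|\xi|,\qquad b=g_\tau(h,\xi),\qquad
w=c^{-1}e^{2\sigma|x|}|\xi|^{-\ell}e^{-c\tau|\xi|^\ell}.
$$
So $g_\tau(h,\xi)$ differs from its Taylor polynomial of degree $m$ in $h$ by
$O\big(h^{m+1}|\xi|^{1-d}e^{-c\tau|\xi|^\ell}\big)$. For $\tau=0$, this difference
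equals $h^\ell\hat Q(h\xi)$ by homogeneity. In particular,
$\hat Q(\theta)=O(|\theta|^{1-d})$ is integrable over $R_\pi$. For $\tau=1$, the
integral of the difference is $O(h^{m+1})$. Thus
\begin{equation}\label{eqvExpansion}
(2\pi)^d\bv^1(x,t)=\int_{R_\pi}\hat Q\,d\theta
+\sum_{k=0}^mh^{k-m}\int_{R_{\pi/h}}(Q_k-T_k)\,d\xi+O(h).
\end{equation}
Due to the decay of $T_k$ and the homogeneity of $Q_k$, the $k$th summand equals
$$
h^{k-m}\Big(\int_{B_1}(Q_k-T_k)\,d\xi-\int_{\bbR^d\setminus B_1}T_k\,d\xi\Big)
+\int_\bbS Q_k(\omega)I_k(\omega)\,d\omega+o(1),
$$
where
$$
I_k(\omega):=h^{k-m}\int_1^{r_\pi(\omega)/h}\rho^{k-m-1}\,d\rho=
\begin{cases}
\dfrac{h^{k-m}-r_\pi(\omega)^{k-m}}{m-k}&\text{if } k<m,\\[2mm]
\ln r_\pi(\omega)-\ln h&\text{if } k=m.
\end{cases}
$$
The constant term of~\eqref{eqvExpansion} is therefore the right-hand side
of~\eqref{eqS}.
\end{proof}

\begin{remark}
Theorems~\ref{thSecond} and~\ref{thOmega2} together contain Theorem~5.2
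in~\cite{Gur}, with the same formulas. In the notation used there, our $Q_k$,
$\cR_{0k}$ ($k\ge M$), and $\sum_kV_k$ are $Q_{k-\ell}$, $\cP_{k+\ell}$, and
$\hat F+\sum_k\Omega_k$, respectively. By~\eqref{eqT}, the two terms
of~\eqref{eqS} that contain $T_m$ add up to
$$
\int_{B_1}(1-e^{-\cA})Q_m\,d\xi-\int_{\bbR^d\setminus B_1}e^{-\cA}Q_m\,d\xi
-\sum_{k=0}^{m-M}\int_{\bbR^d}e^{-\cA}Q_k\,\cR_{0,m-k}\,d\xi,
$$
which is how they appear in~\cite{Gur}. The last integrals converge because
$\cR_{0j}(\xi)=O(|\xi|^{j+\ell})$ as $\xi\to0$ for $j\ge1$,
by~\eqref{eqSeries} and~\eqref{eqR}.
\end{remark}

\end{document}
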